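\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\lmov}{\ell_{\mathrm{mov}}}

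\title{Fano varieties whose rational curves have large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45 (primary), 14E30, 14M22, 14C20 (secondary)}

\begin{document}

\begin{abstract}
Let $X$ be a Fano variety of dimension $n$ with arbitrary singularities, and let $0<\delta\le1$. We show that if every rational curve through some point of $X$ has anticanonical degree at least $n-1+\delta$, then the volume of $X$ is at most $\max\{(n+1)^n,\,2(n-1+\delta)^n/\delta\}$. The bound is attained when $2/\delta$ is an integer and when $\delta\ge1/2$. Zhuang obtained a bound of order $n^{2n}/\delta^n$ under the stronger assumption that the Seshadri constant exceeds $n-1+\delta$. We also replace $n-1$ by any smaller integer $k\ge0$, and prove that $X$ then has a rational fibration whose fibers are rationally connected, of dimension greater than $k$ and of bounded volume.
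\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\bC$.

Since the work of Mori, the positivity of an anticanonical divisor has often been measured by its degree on rational curves. We use the following local form of this measure.

\begin{defn}
Let $L$ be a nef $\bQ$-Cartier $\bQ$-divisor on a projective variety $X$. The \emph{minimal degree} of $L$ at a point $x\in X$ is
\[
\ell(L,x):=\inf\{(L\cdot C)\mid C\subseteq X\text{ is a rational curve through }x\}\in[0,\infty].
\]
The rational curves on $X$ form countably many families, so $\ell(L,x)$ has the same value at all very general points. We call this value $\ell(L)$. By specializing curves one sees that $\ell(L)\ge\ell(L,x)$ for every $x$.
\end{defn}

The Seshadri constant $\epsilon(L)$ is the infimum of $(L\cdot C)/\mult_xC$ over all curves through a very general point $x$. Thus $\epsilon(L)\le\ell(L)$.

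Let $X$ be a Fano variety of dimension $n$, that is, a normal projective variety such that $-K_X$ is $\bQ$-Cartier and ample. The smooth ones with $\ell(-K_X)\ge n$ are classified \cite{cmsb,cd}. Much less is known in the singular case. Jovinelly, Lehmann and Riedl \cite{jlr} proved that $\ell(-K_X)\le n+1$. With Fujino \cite[Theorem 3.3]{fjlr} they showed that a terminal Fano variety is $\bP^n$ if all its rational curves have degree greater than $n$. A lower bound on the Seshadri constant gives more. Liu and Zhuang \cite{lz} classified the klt Fano varieties with $\epsilon(-K_X)\ge n$, and Zhuang proved the following weak boundedness theorem (see \cite{zp} for threefolds in positive characteristic).

\begin{thm}\cite[Theorems 1.4 and 1.5]{z}\label{thm:zhuang}
Let $\delta>0$, and let $(X,D)$ be a pair of dimension $n$ such that $L=-(K_X+D)$ is nef and $\epsilon(L)>n-1+\delta$. Then $X$ is rationally connected and $(L^n)\le M(n,\delta)$, where one can take $M(n,\delta)=O(n^{2n}/\delta^n)$.
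\end{thm}

No assumption is made on the singularities of the pair, here or below. The proof in \cite{z} uses the Seshadri constant to construct a divisor with an isolated point of high multiplicity. A lower bound on $\ell(L)$ does not supply such a divisor. Indeed, there are Fano varieties in every dimension $n\ge2$ with $\ell(-K_X)=n$ and $\epsilon(-K_X)=2n/3$ (Example \ref{exa:gap}).

We show that the volume is nevertheless controlled by the rational curves alone. The following case of \cite[Example 1.3]{z} tells us what bound to expect.

\begin{expl}\label{exa:cone}
Let $X=\bP(1,1,e,\dots,e)$ be the $n$-dimensional cone over a rational normal curve of degree $e$, with hyperplane class $M$. It is covered by lines, $(M^n)=e$, and $-K_X\sim_\bQ(n-1+\delta)M$ where $\delta=2/e$. Hence
\[
\ell(-K_X)=n-1+\delta,\qquad((-K_X)^n)=\frac{2(n-1+\delta)^n}{\delta}.
\]
\end{expl}

Our main result says that these cones and the projective space are extremal.

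\begin{thm}\label{thm:main}
Let $0<\delta\le1$, and let $(X,D)$ be a pair of dimension $n$ such that $L=-(K_X+D)$ is nef. Assume that $\ell(L,x)\ge n-1+\delta$ for some point $x\in X$. Then
\begin{equation}\label{eq:main}
(L^n)\le\max\left\{(n+1)^n,\ \frac{2(n-1+\delta)^n}{\delta}\right\}.
\end{equation}
In particular, $(L^n)\le(n+1)^n$ if $\ell(L,x)\ge n-\frac12$.
\end{thm}

The bound is attained if $2/\delta$ is an integer or $\delta\ge\frac12$. For the other values of $\delta$ we do not determine the exact optimum, but Example \ref{exa:cone} with $e=\lfloor2/\delta\rfloor$ shows that it is at least $1-\frac\delta2$ times our bound. Since $\epsilon(L)\le\ell(L)$, the theorem includes the estimate $M(n,\delta)=O(n^n/\delta)$ asked for in \cite[Question 8.1]{z}.

Below the threshold $n-1$ the volume is unbounded. However, both conclusions of Theorem \ref{thm:zhuang} persist in the whole range, on the fibers of a fibration.

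\begin{thm}\label{thm:range}
Let $0<\delta\le1$ and let $0\le k\le n-1$ be an integer. Let $(X,D)$ be a pair of dimension $n$ such that $L=-(K_X+D)$ is nef and big and $\ell(L)\ge k+\delta$. Then there is a dominant rational map $X\dashrightarrow B$ such that the closure $F$ of a general fiber is rationally connected, has dimension $r\ge k+1$, and satisfies
\[
(L^r\cdot F)\le\frac{3n^{2r}}{\delta^{\,r-k}}.
\]
\end{thm}

For $k=n-1$ we have $F=X$, so $X$ is rationally connected. For $k\ge1$, both the threshold $k$ and the exponent $r-k$ are optimal (Example \ref{exa:range}).

The proofs go through the Harder--Narasimhan filtration of the tangent sheaf and have two parts. The first bounds the volume in terms of slopes; see \S\ref{sec:prelim} for the terminology.

\begin{thm}\label{thm:volslope}
Let $X$ be a $\bQ$-factorial normal projective variety of dimension $n$ and $\alpha$ a movable class. Let $\cF\subsetneq T_X$ be a foliation of rank $r\ge0$ with slopes $\mu_1,\dots,\mu_r$. Put $d=n-r$ and $\nu=\mu_{\min}(T_X/\cF)$. If $\nu$ and all the $\mu_i$ are positive, then every big $\bQ$-divisor $L$ satisfies
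\[
\vol(L)\le\Bigl(1+\frac1d\Bigr)^d\,\frac{(L\cdot\alpha)^n}{\mu_1\cdots\mu_r\,\nu^d}.
\]
\end{thm}

Ran and Clemens \cite{rc} bounded Fano volumes by means of differential operators and positivity of the tangent sheaf. For Fano manifolds with semistable tangent bundle, the case $r=0$ gives the bound $(n+1)^n$ of Lyu and Zhang \cite{lyz}. What matters for us is that the constant depends on the corank $d$ and not on $n$. This accounts for the factor $2$ in \eqref{eq:main}.

The second part bounds slopes in terms of rational curves. Under a condition that is automatic in Picard number one, we show that a positive foliation $\cG\subsetneq T_X$ has slope at most $(L\cdot\alpha)/\ell(L)$ (Proposition \ref{prop:slope}). Results of this type for Cartier polarizations are due to H\"oring \cite{horing}. If $\cG$ has rank $r$, the inequality is a bend-and-break estimate with constant $r$, whereas the optimal constant for a variety of dimension $r$ is $r+1$ \cite{jlr}. This difference of one is what allows us to go from $n$ down to $n-1$. We gain it by applying \cite{jlr} to the variety of $q$-tuples of points on a common leaf and letting $q\to\infty$. The use of fiber powers to remove an error term goes back to Viehweg \cite{viehweg}, and the neighborhood of the diagonal that we work on is the graph of a foliation, as in \cite{bm,cp}.

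\subsection*{Outline}
In \S\ref{sec:prelim} we recall the results that we use. In \S\ref{sec:moving} we define a moving version of $\ell$, modeled on the use of moving Seshadri constants in \cite{z}, and restate the main theorems for it. The slope estimate is proved in \S\ref{sec:slope} and Theorem \ref{thm:volslope} in \S\ref{sec:volume}. They are combined in \S\ref{sec:bdd} to prove Theorems \ref{thm:main} and \ref{thm:range}. Examples are in \S\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Varieties are normal and projective unless we say otherwise. In a \emph{pair} $(X,D)$, the $\bQ$-divisor $D$ is effective and $K_X+D$ is $\bQ$-Cartier. An open subset is \emph{large} if its complement has codimension at least two. For a Weil $\bQ$-divisor $L$ we view
\[
H^0(X,L)=\{h\in\bC(X)^*\mid\mathrm{div}(h)+L\ge0\}\cup\{0\}
\]
as a space of rational functions. We set $\vol(L)=\limsup_j n!\,h^0(X,jL)/j^n$ and call $L$ \emph{big} if $\vol(L)>0$. Canonical divisors on birational varieties are defined by the same rational form. We write $t_+=\max\{t,0\}$.

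\subsection{Minimal model program}
By a \emph{Mori fiber space} we mean a contraction $g:X\to Y$ with $\dim Y<\dim X$ such that $X$ is $\bQ$-factorial and terminal, $\rho(X/Y)=1$ and $-K_X$ is $g$-ample. The base may be a point. By the contraction theorem \cite[Theorem 3.7]{km}, a $g$-numerically trivial $\bQ$-divisor is $\bQ$-linearly equivalent to the pullback of a $\bQ$-Cartier divisor on $Y$.

\begin{lem}\label{lem:mmp}
If $-K_X$ is big, then $X$ is birational to a Mori fiber space $X'\to Y$ such that $H^0(X,-jK_X)\subseteq H^0(X',-jK_{X'})$ for all $j\ge1$.
\end{lem}

\begin{proof}
This is the reduction used in \cite{z}. Passing to a $\bQ$-factorial terminal modification does not change these spaces \cite[proof of Lemma 3.4]{z}. The canonical divisor is then not pseudo-effective, so some MMP ends with a Mori fiber space \cite[Corollary 1.3.3]{bchm}. Its steps extract no divisors, so they can only enlarge the spaces.
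\end{proof}

\subsection{Bend-and-break}
We need the optimal form of the theorem of Miyaoka and Mori.

\begin{thm}\cite[Theorem 1.1]{jlr}\label{thm:jlr}
Let $M$ be a nef $\bQ$-Cartier divisor on a projective variety $Z$. Let $C$ be an irreducible projective curve in the smooth locus of $Z$ with $(K_Z\cdot C)<0$. Then every point of $C$ lies on a rational curve $R$ such that
\[
(M\cdot R)\le(\dim Z+1)\frac{(M\cdot C)}{(-K_Z\cdot C)}.
\]
\end{thm}

\begin{cor}\label{cor:psef}
If $Z$ is smooth, $M$ is nef and $\ell(M)\ge\lambda$ for a rational number $\lambda>0$, then $K_Z+\frac{\dim Z+1}{\lambda}M$ is pseudo-effective.
\end{cor}

\begin{proof}
Otherwise this divisor is negative on a covering family of irreducible curves \cite[Theorem 0.2]{bdpp}. Theorem \ref{thm:jlr} then gives a rational curve $R$ through a very general point with $(M\cdot R)<\lambda$.
\end{proof}

\subsection{Slopes}
Let $X$ be $\bQ$-factorial. A class $\alpha\in N_1(X)_\bR$ is \emph{movable} if it is nonnegative on all effective divisors. For a nonzero torsion free sheaf $\cE$ put $\deg\cE=(c_1(\cE)\cdot\alpha)$ and $\mu(\cE)=\deg\cE/\mathrm{rk}\,\cE$. Harder--Narasimhan (HN) filtrations exist in this setting \cite{gkp}. The \emph{slopes} of $\cE$ are the numbers $\mu$ of its HN quotients, each repeated according to its rank. The largest and smallest are $\mu_{\max}(\cE)$ and $\mu_{\min}(\cE)$. They depend only on the restriction of $\cE$ to a large open set, so we also use them for sheaves defined only on such a set. We need two facts.
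\begin{enumerate}
\item[(S1)] The degree of a subsheaf of rank $h$ is at most the sum of the $h$ largest slopes of $\cE$. A subsheaf with $\mu_{\min}\ge c$ lies in the largest step of the HN filtration whose slopes are all at least $c$.
\item[(S2)] Reflexive tensor products of semistable sheaves are semistable \cite[Theorem 4.2]{gkp}. Consequently, if $\cF$ has slopes $\mu=(\mu_1,\dots,\mu_r)$ and $\cL$ is semistable of rank $\rho$ and slope $s$, then the slopes of $\cL\otimes\Sym^t\cF^*$ are the numbers $s-\mu\cdot u$, where $u\in\bZ_{\ge0}^r$ has coordinate sum $t$, each taken $\rho$ times.
\end{enumerate}

\subsection{Foliations}
A \emph{foliation} is a saturated subsheaf $\cF\subseteq T_X$ that is closed under the Lie bracket. A \emph{first integral} is a rational function annihilated by $\cF$. We call a $\bQ$-divisor \emph{$\cF$-vertical} if each of its components occurs in the divisor of some first integral.

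\begin{lem}\label{lem:bracket}
Let $\cG$ be a step of the HN filtration of a foliation $\cF$. If $\mu_{\min}(\cG)>0$, then $\cG$ is a foliation.
\end{lem}

\begin{proof}
The bracket induces an $\cO_X$-linear map $\wedge^2\cG\to\cF/\cG$. It vanishes by (S2), because $2\mu_{\min}(\cG)$ exceeds every slope of $\cF/\cG$.
\end{proof}

\begin{thm}\cite[Theorem 1.1]{cp}\label{thm:cp}
Let $\cF$ be a foliation with $\mu_{\min}(\cF)>0$ for some movable class. Then $\cF$ is the foliation by the fibers of a dominant rational map $f:X\dashrightarrow B$. The general fibers of $f$ are irreducible and their closures are rationally connected.
\end{thm}

The theorem is stated in \cite{cp} for smooth varieties. To apply it to $X$, take a resolution $\pi$ and the movable class $E\mapsto(\pi_*E\cdot\alpha)$. This class vanishes on exceptional divisors, so the slopes do not change.

\section{The moving minimal degree}\label{sec:moving}

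Let $W\subseteq\bC(X)$ be a nonzero finite dimensional subspace. On a suitable resolution $\widetilde X$ we have $W\cdot\cO_{\widetilde X}=\cO_{\widetilde X}(M_W)$ for a base point free divisor $M_W$. Put $\ell(W)=\ell(M_W)$, which is independent of the resolution. If $W\subseteq W'$, then $M_W\le M_{W'}$ and so $\ell(W)\le\ell(W')$. Also $\ell(hW)=\ell(W)$ for $h\in\bC(X)^*$, and $\ell(W^i)=i\,\ell(W)$, where $W^i$ is spanned by products of $i$ elements of $W$.

\begin{defn}
The \emph{moving minimal degree} of a big Weil $\bQ$-divisor $L$ is
\[
\lmov(L)=\sup_j\frac{\ell(H^0(X,jL))}{j},
\]
where $j$ runs over the positive integers with $H^0(X,jL)\ne0$.
\end{defn}

By the remarks above, the supremum may be taken over the multiples of any fixed integer. It depends only on the $\bQ$-linear equivalence class of $L$, and it does not decrease when we add an effective divisor. In Lemma \ref{lem:mmp} we have $\lmov(-K_{X'})\ge\lmov(-K_X)$.

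\begin{lem}\label{lem:moving}
Let $L$ be big and $\bQ$-Cartier. Then $\lmov(L)\le(L\cdot C)$ for every rational curve $C$ through a very general point. If $L$ is also nef, then $\lmov(L)=\ell(L)$.
\end{lem}

\begin{proof}
For $W=H^0(X,jL)$ the divisor $M_W$ is at most the pullback of $jL$. This gives the first claim. Suppose that $L$ is nef, and write $L\sim_\bQ A+E$ with $A$ ample and $E\ge0$. For rational $0<t<1$ the divisor $A_t=(1-t)L+tA$ is ample and $L\sim_\bQ A_t+tE$. Hence $\lmov(L)\ge\ell(A_t)\ge(1-t)\ell(L)$. Now let $t\to0$.
\end{proof}

We will prove the main theorems in the following form. In both statements $X$ is a normal projective variety of dimension $n$ with $-K_X$ big, and $0<\delta\le1$.

\begin{thm}\label{thm:main-mov}
If $\lmov(-K_X)\ge n-1+\delta$, then $\vol(-K_X)$ is at most the right hand side of \eqref{eq:main}.
\end{thm}

\begin{thm}\label{thm:range-mov}
Assume that $\lmov(-K_X)\ge k+\delta$ for an integer $0\le k\le n-1$. Then there is a dominant rational map $X\dashrightarrow B$ whose general fibers have rationally connected closures of dimension $r\ge k+1$, with the following property. For large and divisible $j$, the restriction of $H^0(X,-jK_X)$ to a very general fiber has dimension at most $3n^{2r}\delta^{k-r}j^r/r!$.
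\end{thm}

Let us deduce Theorems \ref{thm:main} and \ref{thm:range}. We may assume that $L=-(K_X+D)$ is big, since otherwise $(L^n)=0$. Then $\vol(-K_X)\ge(L^n)$, and $\lmov(-K_X)\ge\ell(L)$ by Lemma \ref{lem:moving}. This gives \eqref{eq:main}; for the case $\delta=\frac12$ see Remark \ref{rem:half}. For Theorem \ref{thm:range}, take $A_t$ as in the last proof. For divisible $j$, multiplication by a rational function embeds $H^0(X,jA_t)$ in $H^0(X,-jK_X)$. By Serre vanishing, the restriction of $H^0(X,jA_t)$ to $F$ has dimension $(A_t^r\cdot F)j^r/r!+o(j^r)$. Thus $(A_t^r\cdot F)\le3n^{2r}\delta^{k-r}$, and we let $t\to0$.

\section{Slopes of foliations}\label{sec:slope}

\begin{prop}\label{prop:slope}
Let $X$ be $\bQ$-factorial, $\alpha$ a movable class and $\cG$ a nonzero foliation with $\mu_{\min}(\cG)>0$. Let $L$ be a big $\bQ$-divisor with $\lmov(L)\ge\lambda>0$. Assume that there are decompositions
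\[
L\sim_\bQ V+N,\qquad V\text{ is $\cG$-vertical},\quad N\ge0,
\]
with $(N\cdot\alpha)$ arbitrarily small. Then $\mu(\cG)\le(L\cdot\alpha)/\lambda$.
\end{prop}

\begin{proof}
Let $n=\dim X$ and $r=\mathrm{rk}\,\cG$. We may assume that $\lambda$ is rational and that $\lambda<\lmov(L)$. We will show that for every such decomposition and every integer $q\ge2$,
\begin{equation}\label{eq:power}
(q-1)r\,\mu(\cG)\le(K_X\cdot\alpha)+\frac{n+(q-1)r+2}{\lambda}\bigl((L\cdot\alpha)+(q-1)(N\cdot\alpha)\bigr).
\end{equation}
The proposition follows: first let $(N\cdot\alpha)\to0$, then divide by $(q-1)r$ and let $q\to\infty$.

We may assume that $L=V+N$. Choose $j$ such that $jV$ and $jN$ are Cartier, $W=H^0(X,jL)$ defines a birational map, and $\ell(W)\ge j\lambda$.

\smallskip
\emph{Step 1: a section on the fiber power.} Let $f:X\dashrightarrow B$ be given by Theorem \ref{thm:cp}, and let $Z_0\subseteq X^q$ be the closure of the set of $q$-tuples of points on a common general fiber of $f$. It is irreducible of dimension $n+(q-1)r$. Let $Z$ be its normalization. The projections $p_i:Z\to X$ are surjective. Consider the \emph{sum} of vector spaces
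\[
W_q=p_1^*W+\dots+p_q^*W\subseteq\bC(Z).
\]
Let $M=M_{W_q}$, on a resolution $\widetilde Z\to Z$ chosen so that each $p_i$ lifts to a morphism $\tilde p_i$ to the resolution of $X$ carrying $M_W$. Then $M\ge\tilde p_i^*M_W$ for all $i$. Moreover $M$ is big, since $W_q$ defines a birational map.

Let $C$ be a rational curve through a very general point of $\widetilde Z$. For some $i$, its image under $\tilde p_i$ is a curve, and this curve is rational and passes through a very general point. Hence $(M\cdot C)\ge(\tilde p_i^*M_W\cdot C)\ge j\lambda$. By Corollary \ref{cor:psef}, the divisor
\[
K_{\widetilde Z}+cM,\qquad c=\frac{n+(q-1)r+2}{j\lambda},
\]
is big. Fix a nonzero section $\omega$ of $a(K_{\widetilde Z}+cM)$, where $a>0$ and $ac$ are integers.

\smallskip
\emph{Step 2: a neighborhood of the diagonal.} Let $X^\circ$ be the large open set where $X$ is smooth and $\cG$ is a subbundle of $T_X$. Cover it by analytic charts $U=S\times T$, with $S$ and $T$ polydiscs, in which $\cG$ is tangent to the fibers of $U\to S$. The submanifold $S\times T^q\subseteq U^q$ lies in $Z_0$ and has the same dimension as $Z_0$. It is therefore a smooth local branch of $Z_0$, and it lifts to an open subset of $Z$. These branches agree near the diagonal. We obtain an embedding $X^\circ\subseteq\Lambda$ into a smooth analytic open subset $\Lambda\subseteq Z$, such that each $p_i$ is the identity on $X^\circ$. Along $X^\circ$, the tangent bundle of $\Lambda$ consists of the tuples $(v_1,\dots,v_q)$ with $v_i-v_1\in\cG$. So the normal bundle of $X^\circ$ is $\cG^{\oplus(q-1)}$.

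On $U$, a first integral of $\cG$ is a meromorphic function on $S$. Hence $V|_U$ is pulled back from $S$, and $p_i^*V=p_1^*V$ on $\Lambda$ for all $i$. Since $N\ge0$, every element of $W_q$ is, on $\Lambda$, a section of
\[
P=j\bigl(p_1^*V+p_1^*N+\dots+p_q^*N\bigr).
\]
In other words, the pushforward of $M$ is at most $P$ on $\Lambda$. Thus $\omega$ gives a holomorphic section of $a(K_\Lambda+cP)$. It does not vanish on any open set, because $Z$ is irreducible.

\smallskip
\emph{Step 3: the leading term.} The restriction of $K_\Lambda+cP$ to $X^\circ$ is the class
\[
\Gamma=K_X-(q-1)c_1(\cG)+cj\bigl(L+(q-1)N\bigr).
\]
Let $t\ge0$ be the order of $\omega$ along $X^\circ$. The leading term of $\omega$ is a nonzero section of
\[
\cO(a\Gamma)\otimes\Sym^t\bigl((\cG^*)^{\oplus(q-1)}\bigr)
\]
over $X^\circ$. It extends to the reflexive hull on $X$, and so it is algebraic. By (S2) all slopes of the symmetric power are at most $0$. Hence $(\Gamma\cdot\alpha)\ge0$, which is \eqref{eq:power}.
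\end{proof}

\section{Volumes and slopes}\label{sec:volume}

Let $X$ be $\bQ$-factorial and $\alpha$ a movable class. Let $f:X\dashrightarrow B$ be a dominant rational map with irreducible general fibers of dimension $r$. Let $\cF$ be the foliation by its fibers, with slopes $\mu=(\mu_1,\dots,\mu_r)$. We allow $r=0$ and $r=\dim X$.

By flattening the graph of $f$ and resolving the base, we may assume that $B$ is smooth and projective, and that there is a birational morphism $\pi:X'\to X$ such that $f'=f\circ\pi$ is an equidimensional morphism. Then no divisor of $X$ is mapped into a subset of codimension two in $B$. The formula $(A\cdot\beta)=(\pi_*f'^*A\cdot\alpha)$ defines a movable class $\beta$ on $B$, which we use for degrees on $B$. If $\cE$ is a torsion free sheaf on $B$, then $f^*\cE$ is locally free on a large open subset of $X$, and $\deg f^*\cE=\deg\cE$.

\begin{lem}\label{lem:jets}
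Let $\cL$ be a semistable sheaf on $X$ of rank $\rho$ and slope $s$, and let $\cE$ be a torsion free sheaf of rank $h$ on $B$. Let $f^*\cE\to\cL$ be a map defined over a large open set. Assume that for general $b\in B$ it embeds the fiber of $\cE$ at $b$ in the space of sections of $\cL$ on $f^{-1}(b)$.
\begin{enumerate}
\item There are $u_1,\dots,u_h\in\bZ_{\ge0}^r$, with no vector occurring more than $\rho$ times, such that
\[
\deg\cE\le\sum_{i=1}^h(s-\mu\cdot u_i).
\]
\item If $\deg\cE\ge0$, $r\ge1$ and all the $\mu_i$ are positive, then
\[
h\le\rho\,\Bigl(1+\frac1r\Bigr)^r\,\frac{(s+\frac12\deg\cF)_+^r}{r!\,\mu_1\cdots\mu_r}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We work on a large open set where $X$ is smooth, $f$ is a morphism, $\cF$ is a subbundle of $T_X$, and $f^*\cE$ and $\cL$ are locally free. Let $J^t$ be the bundle of $t$-jets of sections of $\cL$ along the leaves of $\cF$, and put $J^{-1}=0$. There are exact sequences
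\[
0\to\cL\otimes\Sym^t\cF^*\to J^t\to J^{t-1}\to0.
\]
Functions on $B$ are constant along the leaves. So taking jets of sections of $\cE$ defines an $\cO_X$-linear map $f^*\cE\to J^{t-1}$. Let $\cK_t$ be its kernel. Then $\cK_0=f^*\cE$, and $\cK_t/\cK_{t+1}$ embeds in $\cL\otimes\Sym^t\cF^*$. A section over an irreducible fiber is determined by its Taylor series at one point, so our assumption gives $\cK_t=0$ for $t\gg0$. Now $\deg\cE=\sum_t\deg(\cK_t/\cK_{t+1})$, and we bound each term by (S1) and (S2).

(2) We may assume $h>0$. By (1) the mean of the numbers $\mu\cdot u_i$ is at most $s$. Place the cubes $u_i+[0,1)^r$ without overlap in $\rho$ copies of $\bR_{\ge0}^r$. Their union has measure $h$, and the mean of $\mu\cdot y$ over it is at most $s+\frac12\sum\mu_i=s+\frac12\deg\cF$. Among sets of measure $h$, this mean is smallest for the union of the $\rho$ simplices $\{\mu\cdot y\le R\}$, where
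\[
h=\frac{\rho R^r}{r!\,\mu_1\cdots\mu_r}.
\]
For that set the mean is $\frac r{r+1}R$. Thus $R\le(1+\frac1r)(s+\frac12\deg\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volslope}]
By Theorem \ref{thm:cp}, $\cF$ comes from a map $f:X\dashrightarrow B$ as above, with $\dim B=d$. If $r=0$, we let $B$ be a resolution of $X$. Since $f^*\Omega_B$ embeds in $(T_X/\cF)^*$ over a large open set, we have $\mu_{\max}(\Omega_B)\le-\nu$. So every slope of $T_B$ is at least $\nu$.

Let $\cL$ be a semistable sheaf on $B$. We apply Lemma \ref{lem:jets}(2) to the map from $B$ to a point, with $\cE=H^0(B,\cL)$. It gives
\begin{equation}\label{eq:base}
h^0(B,\cL)\le\mathrm{rk}\,\cL\cdot\phi(\mu(\cL)),\qquad
\phi(s):=\Bigl(1+\frac1d\Bigr)^d\,\frac{(s+\frac12\deg T_B)_+^d}{d!\,\nu^d}.
\end{equation}
The function $\phi$ is convex and nondecreasing.

Suppose that $jL$ is Cartier and has a nonzero section. Let $s_1\ge\dots\ge s_h$ be the slopes of $\cV=f'_*\pi^*\cO_X(jL)$. Applying \eqref{eq:base} to the HN quotients of $\cV$, we get
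\[
h^0(X,jL)=h^0(B,\cV)\le\sum_{i=1}^h\phi(s_i).
\]
Let $t_1\ge t_2\ge\cdots$ be the numbers $j(L\cdot\alpha)-\mu\cdot u$, $u\in\bZ_{\ge0}^r$, in decreasing order. We apply Lemma \ref{lem:jets}(1) to $f$, the line bundle $\cO_X(jL)$ and each step $\cE$ of the HN filtration of $\cV$. It shows that
\begin{equation}\label{eq:major}
s_1+\dots+s_i\le t_1+\dots+t_i\qquad\text{whenever $i=h$ or $s_i>s_{i+1}$.}
\end{equation}
Let $\phi'$ be the right derivative of $\phi$. By convexity,
\[
\sum_{i=1}^h\bigl(\phi(t_i)-\phi(s_i)\bigr)\ge\sum_{i=1}^h\phi'(s_i)(t_i-s_i).
\]
The sequence $\phi'(s_i)$ is nonnegative and nonincreasing, and it can drop only where $s_i$ does. So the right hand side is nonnegative by \eqref{eq:major} and summation by parts. Comparing a sum with an integral, we obtain
\[
h^0(X,jL)\le\sum_{u\in\bZ_{\ge0}^r}\phi\bigl(j(L\cdot\alpha)-\mu\cdot u\bigr)
=\Bigl(1+\frac1d\Bigr)^d\frac{(L\cdot\alpha)^n}{\mu_1\cdots\mu_r\,\nu^d}\cdot\frac{j^n}{n!}+o(j^n).
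\]
Here we used that the integral of $(a-\mu\cdot y)_+^d/d!$ over $\bR_{\ge0}^r$ equals $a^n/(n!\,\mu_1\cdots\mu_r)$ for $a\ge0$.
\end{proof}

\section{Weak boundedness}\label{sec:bdd}

By Lemma \ref{lem:mmp}, it suffices to prove Theorems \ref{thm:main-mov} and \ref{thm:range-mov} for Mori fiber spaces. In this section we therefore fix a Mori fiber space $g:X\to Y$ such that $L=-K_X$ is big and $\lmov(L)\ge\lambda>0$. We write $T_g$ for the foliation by the fibers of $g$, and $m$ for its rank. Movable classes are normalized so that
\[
\deg T_X=(L\cdot\alpha)=1.
\]
Let $\alpha_1$ be the normalized class of a complete intersection curve in a general fiber. It is movable, and $T_g$ has degree $1$ with respect to it. Applying Theorem \ref{thm:jlr} to a very general fiber and using Lemma \ref{lem:moving}, we get
\begin{equation}\label{eq:fiber}
\lambda\le m+1.
\end{equation}

\begin{lem}\label{lem:dichotomy}
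For every normalized movable class, either $T_g$ is semistable or $\mu_{\max}(T_g)\le1/\lambda$.
\end{lem}

\begin{proof}
Suppose that the maximal destabilizing subsheaf $\cG$ of $T_g$ is a proper subsheaf and that $\mu(\cG)>1/\lambda$. By Lemma \ref{lem:bracket} and Theorem \ref{thm:cp}, it is the foliation of a rational map with fibers of dimension less than $m$. So it has a first integral that is not constant on a general fiber of $g$. In particular there is a $\cG$-vertical prime divisor $P$ that dominates $Y$. As $\rho(X/Y)=1$, we can write
\[
L\sim_\bQ cP+g^*A
\]
with $c\in\bQ$ and $A$ a $\bQ$-Cartier divisor on $Y$. The right hand side is $\cG$-vertical because $\cG\subseteq T_g$. Proposition \ref{prop:slope}, with $N=0$, gives $\mu(\cG)\le1/\lambda$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:choice}
If $\dim Y>0$ and $m\le\lambda$, then there is a normalized movable class for which $T_g$ is semistable of slope $1/\lambda$.
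\end{lem}

\begin{proof}
Let $A$ be ample on $Y$ and let $\tau=\sup\{t\mid L-tg^*A\text{ is big}\}$. The class $L-\tau g^*A$ lies on the boundary of the pseudo-effective cone, so some nonzero movable class $\alpha_0$ vanishes on it. We can normalize $\alpha_0$ since $L$ is big. For rational $0<t<\tau$ we have
\[
L\sim_\bQ tg^*A+N,\qquad N\ge0,\qquad(N\cdot\alpha_0)=(\tau-t)(g^*A\cdot\alpha_0).
\]
If $T_g$ had slope greater than $1/\lambda$ with respect to $\alpha_0$, it would be semistable by Lemma \ref{lem:dichotomy}, and this would contradict Proposition \ref{prop:slope}. So its slope for $\alpha_0$ is at most $1/\lambda$. Its slope for $\alpha_1$ is $1/m\ge1/\lambda$. Hence its slope is exactly $1/\lambda$ for some convex combination of $\alpha_0$ and $\alpha_1$. For this class, either alternative in Lemma \ref{lem:dichotomy} says that $T_g$ is semistable.
\end{proof}

We also need an elementary inequality.

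\begin{lem}\label{lem:calculus}
Let $0<\delta\le1$. The function
\[
\Phi(x)=\Bigl(\frac{x+1}{x-1+\delta}\Bigr)^x
\]
satisfies $\Phi(x)\le\max\{\Phi(1),\Phi(n)\}$ for $1\le x\le n$.
\end{lem}

\begin{proof}
Put $b=1-\delta$ and $\psi=\log\Phi$. Then $\psi'(x)\to0$ as $x\to\infty$, and
\[
\psi''(x)=\frac1x\Bigl(\frac{b^2}{(x-b)^2}-\frac1{(x+1)^2}\Bigr)
\]
has the sign of $2b-(1-b)x$. So there is an $x_0\ge1$ such that $\psi'$ increases on $[1,x_0]$ and decreases to zero on $[x_0,\infty)$. Hence $\psi'$ changes sign at most once, and only from negative to positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-mov}]
Take $\lambda=n-1+\delta$. The two terms in \eqref{eq:main} are $\lambda^n\Phi(n)$ and $\lambda^n\Phi(1)$. By Lemma \ref{lem:calculus}, it suffices to show that $\vol(L)\le\lambda^n\Phi(d)$ for some $1\le d\le n$. By \eqref{eq:fiber} we have $m\ge n-1$, so $Y$ is a curve or a point.

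Suppose that $Y$ is a curve, and choose $\alpha$ by Lemma \ref{lem:choice}. Then $T_X/T_g$ has rank one and degree $1-(n-1)/\lambda=\delta/\lambda$. Theorem \ref{thm:volslope}, applied to $T_g$, gives $\vol(L)\le2\lambda^n/\delta=\lambda^n\Phi(1)$.

Suppose that $Y$ is a point, and take $\alpha=\alpha_1$. If $T_X$ is semistable, its slope is $1/n$, and Theorem \ref{thm:volslope} with $\cF=0$ gives $\vol(L)\le(n+1)^n$. Otherwise, by Lemma \ref{lem:dichotomy}, the slopes $\mu_1\ge\dots\ge\mu_n$ of $T_X$ are at most $1/\lambda$. Their sum is $1$, so $\nu:=\mu_n\ge\delta/\lambda>0$. Let $\cF$ be the largest proper step of the HN filtration, of rank $r=n-d$. It is a foliation by Lemma \ref{lem:bracket}, and $T_X/\cF$ is semistable of slope $\nu$. Put
\[
\nu_0=\frac{d-1+\delta}{d\lambda},\qquad\text{so that}\qquad\sum_{i=1}^r\Bigl(\frac1\lambda-\mu_i\Bigr)=d(\nu-\nu_0).
\]
Using $\log y\le y-1$ twice, together with $\nu\le\mu_i\le1/\lambda$, we find
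\[
\sum_{i=1}^r\log\frac1{\lambda\mu_i}\le\sum_{i=1}^r\frac{1/\lambda-\mu_i}{\nu}=d\Bigl(1-\frac{\nu_0}\nu\Bigr)\le d\log\frac\nu{\nu_0}.
\]
Thus $\mu_1\cdots\mu_r\nu^d\ge\lambda^{-r}\nu_0^d$. By Theorem \ref{thm:volslope},
\[
\vol(L)\le\Bigl(1+\frac1d\Bigr)^d\frac{\lambda^r}{\nu_0^d}=\lambda^n\Phi(d).\qedhere
\]
\end{proof}

\begin{rem}\label{rem:half}
For $\frac12\le\delta\le1$ we have $\Phi(1)=2/\delta\le9/(1+\delta)^2=\Phi(2)$. By the proof of Lemma \ref{lem:calculus}, $\Phi$ then increases on $[2,\infty)$. So the maximum in \eqref{eq:main} is $(n+1)^n$ for these $\delta$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:range-mov}]
Take $\lambda=k+\delta\le n$. We claim that for some normalized movable class, the slopes $\mu_1\ge\dots\ge\mu_n$ of $T_X$ satisfy
\begin{equation}\label{eq:slopes}
\mu_i\ge\frac1{n^2}\quad(1\le i\le k),\qquad\mu_{k+1}\ge\frac\delta{n^2}.
\end{equation}
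By the second part of (S1), it is enough to find a subsheaf of $T_X$ whose slopes satisfy these inequalities. Note that $m\ge k$ by \eqref{eq:fiber}.

If $m>k$, we take $\alpha=\alpha_1$ and the subsheaf $T_g$. Its slopes $\mu'_1\ge\dots\ge\mu'_m$ have sum $1$. They are at most $1/\lambda$ by Lemma \ref{lem:dichotomy}, since $1/m\le1/\lambda$. Hence $(m-i)\mu'_{i+1}\ge1-i/\lambda$, and so $\mu'_{i+1}\ge(\lambda-i)/n^2$ for $0\le i\le k$.

If $m=k$, we choose $\alpha$ by Lemma \ref{lem:choice}. Then $T_g$ is semistable of rank $k$ and slope $1/\lambda$, which gives the first part of \eqref{eq:slopes}. The quotient $T_X/T_g$ has degree $\delta/\lambda$, so its maximal destabilizing subsheaf has slope at least $\delta/n^2$. The preimage of this subsheaf in $T_X$ has rank greater than $k$ and $\mu_{\min}\ge\delta/n^2$. This proves the claim.

Let $\cF$ be the largest step of the HN filtration of $T_X$ whose slopes are at least $\delta/n^2$. It has rank $r\ge k+1$. By Lemma \ref{lem:bracket} and Theorem \ref{thm:cp}, it defines a map $f:X\dashrightarrow B$ with rationally connected general fibers. In the notation of \S\ref{sec:volume}, let $\cE\subseteq f'_*\pi^*\cO_X(jL)$ be the subsheaf generated by global sections. Then $\deg\cE\ge0$, and the rank of $\cE$ is the dimension of the restriction of $H^0(X,jL)$ to a general fiber. Lemma \ref{lem:jets}(2) and \eqref{eq:slopes} give
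\[
\mathrm{rk}\,\cE\le\Bigl(1+\frac1r\Bigr)^r\frac{n^{2r}}{\delta^{\,r-k}}\cdot\frac{(j+\frac12\deg\cF)^r}{r!}.
\]
Since $(1+\frac1r)^r<3$, the theorem follows.
\end{proof}

\section{Examples and further questions}\label{sec:example}

We first check that the assumption of Theorem \ref{thm:main} is strictly weaker than that of Theorem \ref{thm:zhuang}.

\begin{expl}\label{exa:gap}
Let $X\subseteq\bP(1^{n-1},2,2,3)$ be a general hypersurface of degree $6$ and let $H=\cO_X(1)$, so that $-K_X=nH$. By \cite[Example 8.5]{z} we have $\epsilon(-K_X)=2n/3$. Moreover, the members of $|H|$ through a very general point $x$ cut out a Gorenstein log del Pezzo surface $S$ with $-K_S=2H|_S$.

Let $C$ be a rational curve through $x$. If $C\not\subseteq S$, some member of $|H|$ contains $x$ but not $C$, and so $(H\cdot C)\ge1$. If $C\subseteq S$, its strict transform on the crepant resolution of $S$ is free. Then $(-K_S\cdot C)\ge2$, and again $(H\cdot C)\ge1$. Equality holds for the fibers of a ruling of that resolution. Therefore $\ell(-K_X)=n$, although $\epsilon(-K_X)\le n-1$ for $n\ge3$.
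\end{expl}

The next example concerns the sharpness of Theorems \ref{thm:range} and \ref{thm:volslope}.

\begin{expl}\label{exa:range}
Let $1\le k\le n-1$, $d=n-k$ and $e\ge d+1$. The variety $X=\bP(1^{d+1},e^k)$ is the cone with vertex $\bP^{k-1}$ over the $e$-th Veronese image of $\bP^d$. If $M$ is the hyperplane class, then $-K_X\sim_\bQ(k+\delta)M$ with $\delta=(d+1)/e$, and $\ell(-K_X)=k+\delta$.

Let $F$ be any subvariety of dimension $r>k$. Its projection from the vertex has dimension at least $r-k$, hence degree at least $e^{r-k}$. Linear projection does not increase the degree, so
\[
((-K_X)^r\cdot F)\ge(M^r\cdot F)\ge e^{r-k}\ge\delta^{\,k-r}.
\]
Thus the exponent in Theorem \ref{thm:range} is optimal, and no uniform bound holds if we only assume $\ell(L)>k$.

Now take $\alpha$ with $(M\cdot\alpha)=1$, and let $\cF\cong\cO_X(M)^{\oplus k}$ be the foliation given by the projection. Its slopes are all equal to $1$. The quotient $T_X/\cF$ has slope $(d+1)/(de)$. It is semistable, because the stabilizer in $\mathrm{Aut}(X)$ of a general point acts irreducibly on its fiber. Theorem \ref{thm:volslope} gives $(M^n)\le e^d$, which is an equality.
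\end{expl}

Finally, we do not know whether the cones of Example \ref{exa:cone} also account for the remaining values of $\delta$.

\begin{que}
In Theorem \ref{thm:main}, is it true that
\[
(L^n)\le\max\Bigl\{(n+1)^n,\ e\Bigl(n-1+\frac2e\Bigr)^n\Bigr\},\qquad e=\Bigl\lfloor\frac2\delta\Bigr\rfloor,
\]
when $2/\delta$ is not an integer?
\end{que}

\end{document}
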